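\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cf}{\mathcal F}
\newcommand{\cs}{\mathcal S}
\newcommand{\cl}{\mathcal L}
\newcommand{\cv}{\mathcal V}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\fa}{\mathfrak A}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ren}{\mathrm{ren}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Ordered exponentials beyond the semiclassical domain]{On ordered exponentials of vertex operators beyond the semiclassical domain}
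\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study path-ordered exponentials of chiral vertex operators with arbitrary matrix coefficients. Once the dimension of the vertex operators reaches $1/2$, the Dyson integrals can diverge and are defined by analytic continuation. We first show that, away from a discrete set of resonances, the continued integrals decay factorially for all dimensions below $1$, and that the series is a unitary operator when the coupling is Hermitian. We then prove the analyticity assumption of Bazhanov, Lukyanov and Zamolodchikov for every $0<\beta^2<1$: the $T$- and $Q$-operators of quantum KdV theory are entire on every level, of order at most $1/(2-2\beta^2)$, after a scalar renormalization at the resonances. This range contains all the unitary minimal models.
\end{abstract}

\maketitle

\section{Introduction}

For the past thirty years, the integrable structure of two-dimensional conformal field theory has been organized around the quantum monodromy matrix of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ1,BLZ2,BLZ3}. This matrix is the value at time $2\pi$ of the solution to a linear equation with non-commuting coefficients,
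\begin{equation}\label{eq}
dU_t=\sum_{a}E_a\,V_a(t)\,U_t\,dt \quad,\quad U_0=1,
\end{equation}
where the $V_a$ are chiral vertex operators and the $E_a$ are matrices proportional to a spectral parameter $\lambda$. Its traces are the commuting operators $T_j$ and $Q_\pm$ of quantum KdV theory. Other choices of the data lead to $W$-algebras \cite{BHK,FF}, or to the anisotropic Kondo model \cite{AY}. In all cases $U$ is only known through its Dyson series. The functional relations between the traces are therefore identities between formal series, and to extract a spectrum from them one needs an analytic input: \emph{the series must define entire functions of $\lambda^2$}.

\smallskip

In the KdV case the vertex operators have dimension $g=\beta^2\in(0,1)$, and the central charge is $c=13-6(g+g^{-1})$. The Dyson integrals converge in the \emph{semiclassical domain} $g<\frac12$, that is, for $c<-2$. In this domain, analyticity is proved in \cite[Appendix B]{BLZ3} from the Jack polynomial formulas of \cite{FLS}. The proof is complete for $T_j$. For $Q_\pm$ it leaves out a null set of irrational values of $g$.

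\smallskip

The unitary minimal models, which correspond to $g=m/(m+1)$, all lie outside this domain. For $g\geq\frac12$ the integrals are defined in \cite{BLZ2} by analytic continuation in $g$. They have poles at $g=1-\frac1{2k}$, whose renormalization is left aside there for $k\geq2$. The free fermion point $g=\frac12$ can be solved explicitly \cite{BLZ2,MR}. For $g>\frac12$, analyticity is suggested by the ODE/IM correspondence, which relates the vacuum eigenvalues \cite{DT,BLZ4} and conjecturally all eigenvalues \cite{BLZ5} to spectral determinants. To our knowledge, however, convergence of the operator series had not been established.

\smallskip

The present paper thus has two purposes:

\smallskip
\noindent
\textbf{1)} We solve (\ref{eq}) for arbitrary charges and matrices and for all dimensions below $1$, outside a discrete set of resonances, without using integrability. If all the dimensions equal $g$, we bound the $n$-th continued integral by $C^n/\Gamma(1+(1-g)n)$ (Theorem \ref{main}). For Hermitian couplings the solution is a unitary operator (Theorem \ref{unit}).

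\smallskip
\noindent
\textbf{2)} We deduce the analyticity of $T_j$ and $Q_\pm$ for \emph{every} $g\in(0,1)$ (Theorem \ref{blz}). This includes the poles $g=1-\frac1{2k}$ and the irrational values left open in \cite{BLZ3}. The monodromy matrices of all affine Lie algebras are covered as well (Corollary \ref{affine}).

\medskip

Several earlier results are close to ours. Our bound has the form obtained by Lyons \cite{Lyons} for the iterated integrals of a path with H\"older exponent $1-g$, the semiclassical domain playing the role of Young's range. His theorem relies on a submultiplicative norm, which we do not have here. Lacoin, Rhodes and Vargas \cite{LRV} renormalize the boundary sine-Gordon model in the whole subcritical range. Their martingale method concerns commuting coefficients, hence the sum over all orderings of the charges, whereas (\ref{eq}) requires each ordering separately. For a fixed number of points, the continuation of such integrals is studied in detail by Sussman \cite{Sus}. Finally, convergence and unitarity of the bulk sine-Gordon $S$-matrix are proved in \cite{BR,BFR} in the regime where no renormalization is needed.

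\smallskip

Our proof combines two classical tools, namely Hepp sectors with analytic regularization \cite{Hepp,Speer} and Onsager's electrostatic inequality \cite{Ons} (see \cite{Fro,JSW} for its use in Coulomb gases). The point is that the correlations of a \emph{chiral} field are holomorphic. Subtractions can then be estimated by moving the points into the complex plane, where Onsager's inequality remains valid.

\medskip

The text is arranged as follows. Section \ref{sec:setting} introduces vertex operators and their ordered integrals. Section \ref{sec:class} recalls how these integrals are continued, and why this does not yet give a convergent series. Section \ref{sec:core} contains the main estimate, the treatment of resonances and the proof of unitarity. The applications are gathered in Section \ref{sec:appli}, which ends with the questions that remain open.

\section{Chiral vertex operators}\label{sec:setting}

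\subsection{The Fock space setting}
Fix $r\geq1$. Let $\cf$ be the Fock space generated from a vacuum $\Omega$ by oscillators $\alpha_m=(\alpha_m^1,\dots,\alpha_m^r)$, $m\neq0$, with $[\alpha^\mu_m,\alpha^\nu_n]=m\,\delta^{\mu\nu}\delta_{m+n,0}$ and $(\alpha_m^\mu)^*=\alpha^\mu_{-m}$. We write $L$ for the level operator, $\cf^{(\ell)}$ for its finite-dimensional eigenspaces, and $\cf_{\rm fin}$ for their algebraic sum. For $p\in\C^r$, $\cf_p$ is a copy of $\cf$.

\smallskip

Let $\fa$ be a finite alphabet, each letter $a$ carrying a \emph{charge} $e_a\in\R^r$ with $|e_a|\leq1$. For $\re g>0$, the vertex operator $V_a(u)$ goes from $\cf_p$ to $\cf_{p+ge_a}$ and is given by
\[
V_a(u):=e^{\ii u(2p+ge_a)\cdot e_a}\exp\Big(\sqrt{2g}\sum_{m\geq1}\frac{e_a\cdot\alpha_{-m}}{m}e^{\ii mu}\Big)\exp\Big(-\sqrt{2g}\sum_{m\geq1}\frac{e_a\cdot\alpha_{m}}{m}e^{-\ii mu}\Big).
\]
Its dimension is $g|e_a|^2$. For a word $w=a_1\dots a_n$, we set $|w|:=n$, $e_i:=e_{a_i}$ and
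\[
e_w:=\sum_i e_i\quad,\quad \ka_w=\ka_w(g):=\sum_i\big(1-|e_i|^2\re g\big)\quad,\quad E_w:=E_{a_n}\cdots E_{a_1}.
\]
The word is \emph{neutral} if $e_w=0$. For distinct $u_1,\dots,u_n\in(0,2\pi)$, Wick's formula reads
\begin{equation}\label{wick}
V_{a_n}(u_n)\cdots V_{a_1}(u_1)=\prod_{i<j}e^{\ii\pi g\,e_i\cdot e_j\,\mathrm{sgn}(u_j-u_i)}\Big|2\sin\frac{u_j-u_i}2\Big|^{2g\,e_i\cdot e_j}N_w(u),
\end{equation}
where $N_w(u)$ is $\exp\big(\ii(2p+ge_w)\cdot\sum_iu_ie_i\big)$ times the normal-ordered product of the oscillator exponentials.

\smallskip

For an entire function $F$ on $\C^n$, put $\|F\|:=\sup\{|F(u)|:\max_i|u_i|\leq4\pi\}$. If $\psi,\psi'\in\cf_{\rm fin}$, the oscillator part of $\langle\psi',N_w(u)\psi\rangle$ is a fixed polynomial in finitely many of the sums $\sqrt{g}\sum_ie_ie^{\pm\ii mu_i}$. Hence
\begin{equation}\label{Fbound}
\|\langle\psi',N_w(\cdot)\psi\rangle\|\leq C_{\psi,\psi'}\,C^{|w|},
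\end{equation}
uniformly for bounded $p$, $g$ and $e_w$, with $C$ independent of $\psi,\psi'$.

\subsection{Ordered integrals}
Whenever the integral converges, we set
\begin{equation}\label{Iw}
I_w(g;F):=\int_{0<u_1<\dots<u_n<2\pi}\ \prod_{i<j}\Big(2\sin\frac{u_j-u_i}2\Big)^{2g\,e_i\cdot e_j}F(u)\,du .
\end{equation}
The ordered integral of (\ref{wick}) is the form $X^w$ on $\cf_{\rm fin}$ defined by
\[
\langle\psi',X^w\psi\rangle:=e^{\ii\pi g\sum_{i<j}e_i\cdot e_j}\,I_w\big(g;\langle\psi',N_w(\cdot)\psi\rangle\big),
\]
and the Dyson series of (\ref{eq}) is $\sum_wE_wX^w$. Products of these integrals obey the following twisted shuffle rule.

\begin{lemma}\label{shuffle}
Let $w,w'$ be two words. For small enough $g>0$ and all $\psi,\psi'\in\cf_{\rm fin}$,
\[
\lim_{\varrho\uparrow1}\langle\psi',X^{w'}\varrho^LX^w\psi\rangle=\sum_{w''}e^{-2\pi\ii g\,\nu(w'')}\langle\psi',X^{w''}\psi\rangle .
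\]
The sum runs over the $\binom{|w|+|w'|}{|w|}$ shuffles of $w$ and $w'$. The number $\nu(w'')$ is the sum of $e_a\cdot e_{a'}$ over the pairs in which a letter $a$ of $w$ comes after a letter $a'$ of $w'$.
\end{lemma}

\begin{proof}
For $\varrho<1$ the sum over intermediate levels can be done under the integral. It produces the factors $(1-\varrho e^{\ii(u-u')})^{2ge_a\cdot e_{a'}}$ between the two words. Since $\sqrt\varrho\,|1-e^{\ii\theta}|\leq|1-\varrho e^{\ii\theta}|\leq2$, dominated convergence applies for small $g$. It remains to split the domain according to the order of the points and to use (\ref{wick}).
\end{proof}

\section{The classical continuation procedure}\label{sec:class}

\subsection{Sectors}\label{subsec:sectors}
Fix a word $w$ of length $n\geq1$. We add a \emph{base point} $u_0=0$ with charge $e_0=0$, and we regard $u_0,\dots,u_n$ as points on a circle. They are separated by $n+1$ \emph{gaps} $x_i=u_{i+1}-u_i$, where $u_{n+1}=2\pi$. An \emph{arc} is a set of cyclically consecutive gaps.

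\smallskip

Outside a null set the gaps have distinct lengths, and we arrange them in a tree. The root $*$ is the largest gap. The other gaps form an arc, whose largest gap is the only child of $*$. This child cuts the arc into two possibly empty arcs, whose largest gaps are its children, and so on. There are at most $(n+1)4^n$ such trees. The \emph{sector} of a tree is the set where every gap is smaller than its parent. A gap $b\neq*$ and its descendants form an arc, and the points joined by this arc form the \emph{cluster} $B_b$.

\smallskip

In a sector we use the coordinates
\[
y_b:=x_b/x_*\quad,\quad t_b:=y_b/y_{\mathrm{parent}(b)}\in(0,1)\quad(b\neq*).
\]
Set $y_*=1$, $Y:=\sum_by_b$, and $Y_J:=\sum_{b\in J}y_b$ for an arc $J$. Then $x_b=2\pi y_b/Y$ and
\begin{equation}\label{jac}
du=(2\pi)^nY^{-n-1}\prod_{b\neq*}t_b^{|B_b|-2}\,dt_b .
\end{equation}
Given two points $i<j$, let $J$ be the arc joining them that does not contain $*$. Factoring out its largest gap, we get
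\begin{equation}\label{YJ}
Y_J=P_J(t)\prod_{b:\,i,j\in B_b}t_b,
\end{equation}
where $P_J$ is $1$ plus a sum of monomials, one for each other gap of $J$. Moreover,
\begin{equation}\label{sine}
\sin\frac{u_j-u_i}2=\frac{Y_JY_{J^c}}{Y^2}\,\sigma\Big(\frac{Y_J}Y\Big)\quad,\quad\sigma(\zeta):=\frac{\sin\pi\zeta}{\zeta(1-\zeta)},
\end{equation}
with $Y_{J^c}\geq1$. The function $\sigma$ is holomorphic and has no zero within distance $\frac12$ of $[0,1]$.

\begin{definition}
For a word or a cluster $v$ with $|v|\geq2$, set
\[
\om_v(g):=|v|-1+g\Big(|e_v|^2-\sum_{a\in v}|e_a|^2\Big).
\]
A word $v$ is \emph{resonant at} $g$ if $\om_v(g)=0$. A value $g$ is \emph{resonant} if some word is resonant at $g$.
\end{definition}

In the strip $0<\re g<1$, one has
\begin{equation}\label{omega}
\re\om_v=\ka_v-1+|e_v|^2\re g\ \geq\ |v|(1-\re g)-1\ >\ -1 .
\end{equation}
The resonant values in the strip are therefore real, and they can only accumulate at $1$. If $v$ contains a point of charge $0$, such as the base point, then $\re\om_v\geq1-\re g>0$.

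\begin{proposition}
The integral (\ref{Iw}) converges for $0<\re g<\frac12$. It extends meromorphically to $0<\re g<1$, with poles only where a block of consecutive letters of $w$ is resonant.
\end{proposition}

\begin{proof}
By (\ref{jac})--(\ref{sine}), the contribution of a sector is
\begin{equation}\label{sector}
\int_{[0,1]^n}\prod_{b\neq*}t_b^{\om_{B_b}(g)-1}\,G(t,g)\,dt,
\end{equation}
where $G$ is holomorphic in $t$ near the closed cube and entire in $g$. By (\ref{omega}), this converges if $\re g<\frac12$. It is continued by using, in each variable, the formula
\begin{equation}\label{subtr}
\int_0^1t^{\om-1}f(t)\,dt:=\frac{f(0)}\om+\int_0^1t^{\om-1}\big(f(t)-f(0)\big)\,dt\quad,\quad\re\om>-1. \qedhere
\end{equation}
\end{proof}

From now on, $I_w$ and $X^w$ denote these continuations.

\subsection{Limits of the classical procedure}
Formula (\ref{subtr}) gives a meaning to each term of the Dyson series, but it says little about their sum. The number of subtractions is proportional to $n$, and each of them differentiates a product of about $n^2/2$ factors. Expanding these derivatives costs a power of $n!$, while the gain we hope for is only $(n!)^{-(1-g)}$. Positivity is lost as well, so one can no longer bound a given ordering of the charges by the sum over all orderings.

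\section{Convergence of the Dyson series}\label{sec:core}

\subsection{Heuristic considerations}
By (\ref{omega}), only clusters with a bounded number of points need a subtraction. Such a cluster is surrounded by gaps which are at least as large as its own. We may thus give its internal variables small imaginary parts without bringing any two points much closer. The modulus of the integrand is then the Boltzmann weight of a \emph{planar} Coulomb gas, which Onsager's inequality controls up to a factor $C^n$. This suggests the following plan.

\smallskip
\textbf{Step 1}: Complexify the variables of the small clusters, and bound the integrand there.

\smallskip
\textbf{Step 2}: Estimate the subtractions by Cauchy's inequality.

\smallskip
\textbf{Step 3}: Integrate over the remaining variables, which yields the factorial.

\subsection{The main estimate}

\begin{theorem}\label{main}
Let $K$ be a compact subset of $\{0<\re g<1,\ |\arg g|<\pi/6\}$ without resonant values, and let $\gamma\in\R^r$. There is a constant $C$ such that, for all $g\in K$, all words $w$ with $e_w=\gamma$ and all entire functions $F$,
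\[
|I_w(g;F)|\leq\frac{C^{|w|}\,\|F\|}{\Gamma(1+\ka_w(g))}.
\]
\end{theorem}

The proof uses four lemmas. In this subsection, $c$ and $C$ denote positive constants that depend only on $\fa$, $K$ and $\gamma$. Choose $\delta>0$ such that $\re g\leq1-\delta$ on $K$, an integer $M\geq2/\delta$, and $\eta>0$ such that $2M^2\eta(1+\eta)^M\leq\frac1{10}$. Let $D_\eta$ be the closed $\eta$-neighbourhood of $[0,1]$ in $\C$.

\smallskip

Fix a tree. A gap $b\neq*$ is \emph{small} if $|B_b|\leq M$. The other gaps, including $*$, are \emph{large}. We denote these two sets by $\cs$ and $\cl$. The maximal subtrees of small gaps are called \emph{molecules}. A molecule is an arc of fewer than $M$ gaps, and the gaps which flank it are large ancestors of it. For $b\in\cs$, let $\hat y_b$ be the $y$-coordinate of the parent of its molecule. For $b\in\cl$, let $\hat y_b:=y_b$. Put
\[
\hat Y:=\sum_{b\in\cl}y_b\quad,\quad d_i:=\frac{\min(\hat y_{i-1},\hat y_i)}{\hat Y}\in(0,1]\quad,\quad\Lambda:=\sum_{i=1}^n|e_i|^2\log\frac1{d_i}.
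\]
These quantities depend only on the large variables, which we fix in $(0,1)$ for the moment. The small variables range over $D_\eta^\cs$. A superscript $\circ$ indicates evaluation at the nearest point $t^\circ\in[0,1]^\cs$.

\begin{lemma}\label{geom}
(i) If $J$ is an arc containing a large gap, possibly the whole circle, then $\sum_{b\in J}|y_b-y_b^\circ|\leq Y_J^\circ/10$, and $Y_J^\circ\geq\hat y_b$ for all $b\in J$. Moreover, $\hat Y\leq Y^\circ\leq(2M+1)\hat Y$.

\noindent
(ii) If $J$ contains only small gaps, then it lies in one molecule and $|P_J|\geq9/10$.
\end{lemma}

\begin{proof}
A product of at most $M$ small variables differs from its value at $t^\circ$ by at most $\eta':=M\eta(1+\eta)^M$. This gives (ii), since $P_J^\circ\geq1$ and $M\eta'\leq\frac1{10}$. It also gives $|y_b-y_b^\circ|\leq\eta'\hat y_b$ for $b\in\cs$.

In case (i), every molecule that meets $J$ is flanked by a large gap $b'\in J$, and $y_{b'}\geq\hat y_b$ for all $b$ in the molecule. A large gap flanks at most two molecules. Hence
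\[
\sum_{b\in J\cap\cs}\hat y_b\leq2M\sum_{b'\in J\cap\cl}y_{b'}\leq2MY_J^\circ,
\]
and all the assertions follow.
\end{proof}

In particular $|Y|\asymp\hat Y$ and $\sum_b|x_b|\leq2\pi\cdot\frac{11}9$, so that $|u_i|\leq4\pi$ for all $i$. Also, every ratio $Y_J/Y$ lies within $\frac29$ of $[0,1]$. The next lemma is Onsager's inequality on a cylinder.

\begin{lemma}\label{onsager}
Let $u_1,\dots,u_n\in\C$ satisfy $|u_i|\leq4\pi$ and $|\sin\frac{u_i-u_j}2|\geq c\max(d_i,d_j)$ for $i\neq j$. Then
\[
\sum_{i<j}2\,e_i\cdot e_j\log\Big|2\sin\frac{u_j-u_i}2\Big|\leq\Lambda+Cn .
\]
\end{lemma}

\begin{proof}
Put $z_i:=e^{\ii u_i}$, so that $|z_i-z_j|=|2\sin\frac{u_i-u_j}2|\,|z_iz_j|^{1/2}$. For a small constant $c'$, the discs with centres $z_i$ and radii $c'd_i$ are disjoint, and they lie in a disc of fixed radius $R$. On the latter, the kernel $\log(2R/|z-z'|)$ is positive definite. Spread each charge $e_i$ uniformly on the boundary of its disc. By the mean value property,
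\[
0\leq\sum_{i\neq j}e_i\cdot e_j\log\frac{2R}{|z_i-z_j|}+\sum_i|e_i|^2\log\frac{2R}{c'd_i}.
\]
Thus $\sum_{i\neq j}e_i\cdot e_j\log|z_i-z_j|\leq|\gamma|^2\log2R+\Lambda+Cn$. The factors $|z_iz_j|^{1/2}$ change the left-hand side by $\sum_ie_i\cdot(\gamma-e_i)\log|z_i|$, which is $O(n)$.
\end{proof}

By (\ref{YJ}), (\ref{sine}) and Lemma \ref{geom}, we can write
\[
2\sin\frac{u_j-u_i}2=s_{ij}(t)\prod_{b\in\cs:\,i,j\in B_b}t_b,
\]
where $s_{ij}$ is holomorphic and zero-free near the convex set $D_\eta^\cs$, and positive on $[0,1]^\cs$. Hence
\[
\Phi:=\sum_{1\leq i<j\leq n}2\,e_i\cdot e_j\log s_{ij}
\]
is holomorphic near $D_\eta^\cs$ and real on $[0,1]^\cs$.

\begin{lemma}\label{Phi}
For $g\in K$, one has $\re(g\Phi)\leq(\Lambda+Cn)\re g$ on $D_{\eta/2}^\cs$.
\end{lemma}

\begin{proof}
Suppose first that all the small variables lie on $\partial D_\eta$, so that $\eta\leq|t_b|\leq1+\eta$. By Lemma \ref{geom}, $|Y_J|\geq c\,\hat y_b$ for every arc $J$ and every $b\in J$. Each of the two arcs from $i$ to $j$ contains a gap adjacent to $i$ and a gap adjacent to $j$. One of these arcs satisfies $|Y_J|\geq|Y|/2$. So (\ref{sine}) gives $|\sin\frac{u_j-u_i}2|\geq c\max(d_i,d_j)$, and Lemma \ref{onsager} applies. Its left-hand side differs from $\re\Phi$ by
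\[
\sum_{b\in\cs}\Big(|e_{B_b}|^2-\sum_{i\in B_b}|e_i|^2\Big)\log|t_b|=O(n).
\]
Thus $\re\Phi<\Lambda+Cn$ on $(\partial D_\eta)^\cs$. By the maximum principle in each variable, this holds on all of $D_\eta^\cs$.

Now let $t\in D_{\eta/2}^\cs$, and set $f(\zeta):=\Lambda+Cn-\Phi(t^\circ+2\zeta(t-t^\circ))$ for $|\zeta|\leq1$. This function has positive real part, and $f(0)$ is real. By Schwarz's lemma, $f(\frac12)=f(0)\frac{1+\phi}{1-\phi}$ with $|\phi|\leq\frac12$. Therefore $|\im f(\frac12)|\leq\frac43\re f(\frac12)$. Since $|\im g|\leq\frac34\re g$, we get $\re(gf(\frac12))\geq0$, which is the claim.
\end{proof}

We now let the large variables vary.

\begin{lemma}\label{tree}
For $g\in K$,
\[
\int_{(0,1)^{\cl\setminus\{*\}}}\hat Y^{-n-1}e^{\Lambda\re g}\prod_{b\in\cl\setminus\{*\}}t_b^{|B_b|-2}\,dt_b\leq\frac{C^n}{\Gamma(1+\ka_w)}.
\]
\end{lemma}

\begin{proof}
Of the two gaps adjacent to a point $i$, one is an ancestor of the other. Hence $\hat Yd_i$ is the product of the $t_b$ over the large $b\neq*$ with $i\in B_b$. The integral therefore equals
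\[
\int\hat Y^{-A_*}\prod_{b\in\cl\setminus\{*\}}t_b^{A_b}\,\frac{dt_b}{t_b}\quad,\quad A_*:=1+\ka_w\quad,\quad A_b:=\ka_{B_b}-1.
\]
Insert $\hat Y^{-A_*}=\Gamma(A_*)^{-1}\int_0^\infty\xi^{A_*}e^{-\xi\hat Y}\,d\xi/\xi$, and take $\xi_b:=\xi y_b$, $b\in\cl$, as new variables. Dropping the order constraints between them, we obtain the upper bound
\[
\frac1{\Gamma(A_*)}\prod_{b\in\cl}\int_0^\infty\xi_b^{\theta_b}e^{-\xi_b}\frac{d\xi_b}{\xi_b}\quad,\quad\theta_b:=A_b-\sum_{b'\text{ large child of }b}A_{b'} .
\]
A large gap $b\neq*$ splits $B_b$ into two sets of points, and $\ka$ is additive. If $b$ has two large children, then $\theta_b=1$. If it has one, then $\theta_b$ is the value of $\ka$ on the other side, so $\theta_b\in[\delta,M]$. If it has none, then $M<|B_b|\leq2M$, so $\theta_b\in[1,2M]$. Finally $\theta_*=1$ if the child of $*$ is large, and $\theta_*\in[1,M]$ otherwise. In all cases $\Gamma(\theta_b)\leq C$.
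\end{proof}

The theorem now follows quickly.

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{omega}), $\re\om_{B_b}>0$ for all large $b\neq*$. So (\ref{subtr}) is needed only in the small variables, and (\ref{sector}) equals
\[
(2\pi)^n\int\prod_{b\in\cl\setminus\{*\}}t_b^{|B_b|-2}\,dt_b\int\prod_{b\in\cs}t_b^{\om_{B_b}-1}\,dt_b\ Y^{-n-1}F(u)\,e^{g\Phi}.
\]
By Cauchy's inequality, the functional (\ref{subtr}) is bounded by
\[
\Big(\frac1{|\om|}+\frac{2}{\eta(1+\re\om)}\Big)\sup_{D_{\eta/2}}|f| .
\]
Only finitely many functions $\om_v$ occur for small clusters, and none of them vanishes on $K$. The prefactor is therefore at most $C$. By Lemmas \ref{geom} and \ref{Phi}, the inner integral is bounded by $C^n\|F\|\hat Y^{-n-1}e^{\Lambda\re g}$. We apply Lemma \ref{tree} and sum over the at most $(n+1)4^n$ trees.
\end{proof}

\begin{corollary}\label{conv}
Let $g\in(0,1)$ be non-resonant, and let the $E_a$ belong to a Banach algebra. For $\gamma\in\R^r$ and $\psi,\psi'\in\cf_{\rm fin}$,
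\[
\sum_{w:\,e_w=\gamma}\|E_w\|\,|\langle\psi',X^w\psi\rangle|\leq C_{\psi,\psi'}\exp\Big(C\sum_a\|E_a\|^{1/\ka_a}\Big).
\]
The bound is locally uniform in $p$, and $C$ does not depend on $\psi,\psi'$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and (\ref{Fbound}), $|\langle\psi',X^w\psi\rangle|\leq C_{\psi,\psi'}C_1^{|w|}/\Gamma(1+\ka_w)$. Put $\xi:=\sum_a(2|\fa|C_1\|E_a\|)^{1/\ka_a}$. Then $C_1^{|w|}\|E_w\|\leq(2|\fa|)^{-|w|}\xi^{\ka_w}$ for non-empty $w$, and $\xi^\ka\leq e^\xi\,\Gamma(1+\ka)$ for all $\ka\geq0$.
\end{proof}

\subsection{Resonances}\label{subsec:res}
We now fix a resonant value $g_0$, and we assume that \emph{all the words resonant at $g_0$ are neutral}. By (\ref{omega}), these are the neutral words $v$ with $|v|\geq2$ and $\ka_v(g_0)=1$. In particular, none of them is a proper block of another. We add to the alphabet a letter $o$ with $e_o=0$, so that $V_o=1$. It occurs in no resonant word.

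\smallskip

Let $\cv$ be a family of disjoint resonant blocks of $w$. We write $w/\cv$ for the word in which each of these blocks is replaced by $o$, and $F_\cv$ for the restriction of $F$ obtained by identifying the variables within each block. By neutrality, $N_w$ restricts to $N_{w/\cv}$.

\begin{proposition}\label{res}
For each resonant word $v$ there is a function $c_v(g)$, with at most a simple pole at $g_0$, such that for all $w$ and $F$,
\[
I^\ren_w(g;F):=\sum_\cv\prod_{v\in\cv}\big(-c_v(g)\big)\,I_{w/\cv}(g;F_\cv)
\]
is holomorphic at $g_0$. For $\ep\in(0,1)$ and $\gamma\in\R^r$, there is a constant $C$ such that, whenever $e_w=\gamma$,
\begin{equation}\label{resbound}
|I^\ren_w(g_0;F)|\leq\frac{C^{|w|}\|F\|}{\Gamma(1+(1-\ep)\ka_w(g_0))}.
\end{equation}
\end{proposition}

\begin{proof}
Following Speer \cite{Speer}, we separate the poles by inserting $\prod_{i=1}^{n-1}x_i^{\tau_i}$ into (\ref{Iw}). In (\ref{sector}), each exponent $\om_v$ then becomes $l_v:=\om_v(g)+\sum\tau_i$, where the sum runs over the gaps inside $v$. Near $(g,\tau)=(g_0,0)$, the integral $I_w$ thus has at most simple poles along the hyperplanes $l_v=0$ of the resonant blocks. These hyperplanes are distinct.

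\smallskip

Let us compute the residue at a generic point of $l_v=0$. It comes from the trees in which $v$ is a cluster $B_b$, and it is obtained by setting $t_b=0$. Such a tree is the same thing as a tree for $w/v$ together with a binary tree on the gaps of $v$. At $t_b=0$, the interaction of $v$ with the other points disappears because $e_v=0$. The factors internal to $v$, including their share of (\ref{jac}), reduce to
\[
\Big(\frac{2\pi y_b}Y\Big)^{l_v}\frac{dt_b}{t_b}\ \prod_{i<j\text{ in }v}(\bar y_i+\dots+\bar y_{j-1})^{2g\,e_i\cdot e_j}\prod_{b'}\bar y_{b'}^{\,\tau_{b'}}\,d\bar y_{b'} .
\]
Here $\bar y:=y/y_b$, and $b'$ runs over the gaps of $v$ other than $b$. On $l_v=0$, the residue is therefore $r_v\,I_{w/v}(F_{\{v\}})$, where $r_v(g,\tau)$ is the continued integral in $\bar y$, summed over the binary trees. The function $r_v$ depends only on $v$, on $g$ and on the $\tau_i$ inside $v$. It is holomorphic at $(g_0,0)$, because no proper block of $v$ is resonant.

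\smallskip

Now consider $\sum_\cv\prod_{v\in\cv}(-r_v/l_v)\,I_{w/\cv}(F_\cv)$. The resonant blocks of $w/\cv$ are those of $w$ that are disjoint from all members of $\cv$. So the only terms with a pole along $l_v=0$ come in pairs $\cv$, $\cv\cup\{v\}$, and the two residues cancel. The sum is thus holomorphic near $(g_0,0)$. Taking $\tau=0$ proves the first claim, with $c_v(g):=r_v(g,0)/\om_v(g)$.

\smallskip

Finally, apply Theorem \ref{main} on a small circle around $g_0$. Since $\ka_o=1=\ka_v(g_0)$, the circle can be chosen so that $\ka_{w/\cv}(g)\geq(1-\ep)\ka_w(g_0)$ on it, for all $w$ and $\cv$. There are at most $3^{|w|}$ families $\cv$. The maximum principle in $g$ yields (\ref{resbound}).
\end{proof}

Replacing $I_w$ by $I_w^\ren$ in the Dyson series amounts to adding to $E_o$ the counterterm
\begin{equation}\label{counter}
-\sum_vc_v(g)\,e^{-\ii\pi g\sum_{a\in v}|e_a|^2/2}\,E_v,
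\end{equation}
a finite sum over the resonant words. By (\ref{resbound}), the renormalized series at $g_0$ satisfies Corollary \ref{conv} with $(1-\ep)\ka_a$ in place of $\ka_a$.

\subsection{Unitarity}
So far the Dyson series is only a form. Assume now that $\fa$ has an involution $a\mapsto\bar a$ with $e_{\bar a}=-e_a$, and that the $E_a$ are bounded operators on a Hilbert space $\mathcal K$ with $E_{\bar a}=E_a^*$. For $p\in\R^r$, let $\mathfrak H:=\mathcal K\otimes\bigoplus_\mu\cf_{p+g\mu}$, where $\mu$ runs over the group generated by the charges. Let $\mathfrak D$ be the linear span of the product vectors of finite level.

\begin{theorem}\label{unit}
Let $g\in(0,1)$ be non-resonant. For $\psi\in\mathfrak D$, each $X^w\psi$ is a vector of $\mathfrak H$, and the series $U\psi:=\sum_w\ii^{|w|}E_wX^w\psi$ converges absolutely. The operator $U$ extends to a unitary operator on $\mathfrak H$.
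\end{theorem}

Thanks to Theorem \ref{main}, we need only a qualitative statement about each word.

\begin{lemma}\label{vector}
Fix $w$ and $\psi\in\cf_{\rm fin}$. Then $g\mapsto X^w\psi$ is an $\cf$-valued holomorphic function on a complex neighbourhood of $(0,1)$, with the resonant values removed.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $w$ and $\psi$. Put $\chi(u):=u+\zeta\sin(u/2)$. For small real $\zeta$, this is a diffeomorphism of $[0,2\pi]$, and we can substitute $u_i\to\chi(u_i)$ in (\ref{Iw}). The function $\chi(u)-u$ has a Lipschitz periodic extension. So for complex $\zeta$, the ratios
\[
\sin\frac{\chi(u_j)-\chi(u_i)}2\Big/\sin\frac{u_j-u_i}2
\]
are uniformly $1+O(\zeta)$. The substituted integral is thus holomorphic in $\zeta$, hence constant. We choose $\zeta$ small and positive imaginary.

In each sector, the above ratios are holomorphic near the closed cube. Indeed, with $J$ as in (\ref{YJ}), either $u_j-u_i$ or both $u_i$ and $2\pi-u_j$ are sums of gaps of $J$. In both cases the numerator is divisible by the monomial in (\ref{YJ}). So $X^w\psi$ is a sum of terms (\ref{sector}), in which $G$ is a holomorphic scalar function times $N_w(\chi(u))\psi$.

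\smallskip

When all $\im z_i>0$, $N_w(z)\psi$ is a vector which depends holomorphically on $z$ and $g$. It is a coherent vector multiplied by a polynomial in finitely many creation operators. Hence, for bounded $z$,
\begin{equation}\label{coh}
\|N_w(z)\psi\|^2\leq C\prod_{i,j}\big|1-e^{\ii(z_i-\bar z_j)}\big|^{-2|g|\,e_i\cdot e_j}.
\end{equation}
Keep $t_b$ real when $0\in B_b$, and let the other variables range over $D_{\eta_1}$ for a small $\eta_1$. Put $\rho_i:=\prod_{b:\,0,i\in B_b}t_b$. By (\ref{YJ}) and (\ref{sine}), the functions $\sin(u_i/2)$ and one of $u_i$, $2\pi-u_i$ are equal to $\rho_i$ times holomorphic functions that are positive on the closed cube. So if $\eta_1$ is small enough, $z_i:=\chi(u_i)$ satisfies $\im z_i\geq c\rho_i$ and $\mathrm{dist}(z_i,2\pi\Z)\leq C\rho_i$. The clusters containing $0$ are nested, so that
\[
\big|1-e^{\ii(z_i-\bar z_j)}\big|\asymp\max(\rho_i,\rho_j)=\prod_{b:\,0,i,j\in B_b}t_b .
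\]
Thus (\ref{coh}) gives $\|N_w(z)\psi\|\leq C\prod_{b:\,0\in B_b}t_b^{-|g||e_{B_b}|^2}$.

The subtractions in the complexified variables are bounded by Cauchy's inequality. The remaining integrals converge in norm, because for $0\in B$,
\[
\re\om_B-|g||e_B|^2\geq1-\re g-(|g|-\re g)|e_B|^2,
\]
and the right-hand side is positive near $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unit}]
For real $g$ and $p$, one has $V_a(u)^*=V_{\bar a}(u)$. Let $\tilde X^w$ be the ordered integral of the reversed product $V_{a_1}(u_1)\cdots V_{a_n}(u_n)$. By (\ref{wick}),
\begin{equation}\label{rev}
\tilde X^w=e^{-2\pi\ii g\sum_{i<j}e_i\cdot e_j}X^w\quad,\quad(X^w)^*=\tilde X^{\bar w}\quad,\quad\bar w:=\bar a_1\dots\bar a_n .
\end{equation}
For small $g>0$, Lemma \ref{shuffle} thus expresses $\langle X^{w'}\psi',X^w\psi\rangle$ as a sum over the shuffles $w''$ of $w$ and $\bar w'$. Each term is $\langle\psi',X^{w''}\psi\rangle$ times a phase. By Lemma \ref{vector}, both sides are real-analytic in $g$ and continue meromorphically to a neighbourhood of $(0,1)$. So the identity holds for every non-resonant $g$.

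When $w'=w$, the shuffles are neutral and $\ka_{w''}=2\ka_w$. Theorem \ref{main} then gives
\[
\|X^w\psi\|^2\leq\frac{C_\psi C^{|w|}}{\Gamma(1+2\ka_w)}\leq\frac{C_\psi C^{|w|}}{\Gamma(1+\ka_w)^2},
\]
and the series converges absolutely, as in Corollary \ref{conv}.

\smallskip

Expand $\langle U\psi',U\psi\rangle$ and collect the terms with $n\geq1$ letters in total. For small $g$, their sum is an integral over $u_1<\dots<u_n$, in which each time is assigned to $U$ or to $U^*$. For both assignments of the largest time, its vertex operator stands in the middle of the product, and the signs are opposite. The sum is therefore zero for small $g$, and by continuation for all non-resonant $g$. Hence $U$ is an isometry.

The same argument, with the smallest time, shows that $\tilde U:=\sum_w(-\ii)^{|w|}E_{a_1}\cdots E_{a_n}\tilde X^w$ is an isometry. By (\ref{rev}), $\tilde U=U^*$.
\end{proof}

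\section{Application}\label{sec:appli}

\subsection{The quantum KdV case}
We take $r=1$, $\fa=\{+,-\}$ and $e_\pm=\pm1$, and we set $g=\beta^2$, $q:=e^{\ii\pi g}$, $s:=\lambda^2$. The $V_\pm$ are then the vertex operators of \cite{BLZ2,BLZ3}. If $e_v\neq0$, then $\om_v\geq(|v|-1)(1-g)>0$. So the resonant values are $g=1-\frac1{2k}$, $k\geq1$, and the corresponding resonant words are the neutral words of length $2k$.

\smallskip

Let $E,F,H$ be the generators of $U_q(sl_2)$ in the representation of spin $j$. The $T$-operators are
\[
T_j(s):=\tr\Big[e^{2\pi\ii pH}\,\mathcal P\exp\Big(\lambda\int_0^{2\pi}\big(V_-\,q^{H/2}E+V_+\,q^{-H/2}F\big)\,du\Big)\Big].
\]
For $\im p>0$, the operator $A_+(s)$ is defined by the same trace, divided by its value at $\lambda=0$, with $E,F,H$ replaced by the $q$-oscillators
\[
\ce_+|d\rangle=|d+1\rangle\quad,\quad\ce_-|d\rangle=\frac{1-q^{2d}}{(q-q^{-1})^2}\,|d-1\rangle\quad,\quad\ch|d\rangle=2d\,|d\rangle\quad(d\geq0).
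\]
Its coefficients are then continued in $p$. The operator $A_-$ is obtained from $A_+$ by $p\to-p$ and $\alpha_m\to-\alpha_m$. Baxter's operators are $Q_\pm=\lambda^{\pm2p/g}A_\pm$.

\smallskip

We borrow two algebraic facts from \cite[Sections 3 and 4]{BLZ3}. First, $T_j$ and $A_\pm$ preserve each level $\cf_p^{(\ell)}$, and they all commute. Secondly, with $q_j:=q^{2j+1}$,
\begin{equation}\label{wronsk}
2\ii\sin(2\pi p)\,T_j(s)=e^{2\pi\ii(2j+1)p}A_+(q_js)A_-(q_j^{-1}s)-e^{-2\pi\ii(2j+1)p}A_+(q_j^{-1}s)A_-(q_js).
\end{equation}
These are identities between power series for $g<\frac12$. They extend to all non-resonant $g$ by continuation. The possible poles in $p$ of the coefficients of $A_+$ will be seen to lie in the locally finite set
\[
\Sigma_\ell:=\big\{(\nu-mg)/2:\ m\geq1,\ \nu\in\Z,\ m\nu\leq\ell\big\}.
\]

\begin{theorem}\label{blz}
Fix a level $\ell\geq0$. Consider $T_j$ on $\cf_p^{(\ell)}$ for any $p\in\C$, and $A_\pm$ on $\cf_p^{(\ell)}$ for $\pm p\notin\Sigma_\ell$.

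\smallskip
\noindent
(i) If $g\in(0,1)$ is not of the form $1-\frac1{2k}$, then $T_j(s)$ and $A_\pm(s)$ are entire functions of $s$, bounded by $C\exp\big(C|s|^{1/(2-2g)}\big)$.

\smallskip
\noindent
(ii) Let $g_0=1-\frac1{2k}$. There are constants $b$ and $b_j$, independent of $p$ and $\ell$, such that the series
\[
e^{-b\,s^k/(g-g_0)}A_\pm(s)\qquad\text{and}\qquad e^{-b_js^k/(g-g_0)}\,T_j(s)
\]
converge coefficientwise as $g\to g_0$. The limits are entire functions of order at most $k=1/(2-2g_0)$.

\smallskip
\noindent
In both cases the bounds are locally uniform in $p$, and the same conclusions hold for all the eigenvalues.
\end{theorem}

Before the proof, we make $A_+$ explicit. Let $w$ be a neutral word of length $2n$, and put $S_i:=e_1+\dots+e_i$. The factors $q^{\pm\ch/2}$ contribute $q^n$, and $\mathbf I_w:=q^nX^w$ is the form $I_w(g;N_w)$. The factors $\ce_\pm$ act on $|d\rangle$ by the scalar $W_w(q^{2d})$, where
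\[
W_w(x):=\prod_{i:\,a_i=+}\frac{1-xq^{-2S_{i-1}}}{(q-q^{-1})^2}.
\]
Define $C_{n,m}$ by $\sum_{m=0}^nC_{n,m}x^m:=\sum_{|w|=2n,\,e_w=0}W_w(x)\,\mathbf I_w$. Summing over $d$, we get
\begin{equation}\label{Aexp}
A_+(s)=\sum_{n\geq0}s^n\sum_{m=0}^n\frac{1-e^{4\pi\ii p}}{1-e^{2\pi\ii(2p+mg)}}\,C_{n,m},
\end{equation}
where the fraction is $1$ for $m=0$. The $C_{n,m}$ are entire in $p$. For real $p$ the sum seems to involve small denominators, but the next lemma removes almost all of them. Its proof uses the familiar selection rule for screening operators \cite{Fel}.

\begin{lemma}\label{zeros}
If $m\geq1$, $2p+mg=\nu\in\Z$ and $m\nu>\ell$, then $C_{n,m}$ vanishes on $\cf_p^{(\ell)}$.
\end{lemma}

\begin{proof}
By continuation along $p=(\nu-mg)/2$, we may assume that $g>0$ is small. The coefficient of $x^m$ in $W_w$ is a sum over the sets $\mathcal M$ of $m$ letters $+$ of $w$. Up to a common factor, each set has weight $q^{-2\sum_{i\in\mathcal M}S_{i-1}}$. A pair $(w,\mathcal M)$ is a shuffle $w''$ of the word $+^m$ with a word $w'$. In the notation of Lemma \ref{shuffle}, $\sum_{i\in\mathcal M}S_{i-1}=\binom m2+\nu(w'')$. So $C_{n,m}$ is a multiple of
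\[
\sum_{w'}\lim_{\varrho\uparrow1}X^{w'}\varrho^LX^{+^m}.
\]
The integrand of a matrix element of $X^{+^m}$, from level $\ell$ to level $\ell'$, is a constant times
\[
\prod_{i<j}|e^{\ii u_i}-e^{\ii u_j}|^{2g}\ e^{\ii\nu\sum_iu_i}
\]
times a symmetric trigonometric polynomial, homogeneous of degree $\ell'-\ell$. It is symmetric and periodic, so we may integrate over the whole torus. By rotation invariance, the integral vanishes unless $\ell'=\ell-m\nu$. This number is negative, so $X^{+^m}$ vanishes on $\cf_p^{(\ell)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blz}]
\emph{(i)} For $T_j$, this is Corollary \ref{conv}. For $A_+$, note that $|q|=1$, so the moduli of the coefficients of $W_w$ sum to at most $C^n$. By Theorem \ref{main}, on level $\ell$ and locally uniformly in $p$,
\begin{equation}\label{Cbound}
\|C_{n,m}\|\leq C^{n+1}/\Gamma\big(1+2n(1-g)\big).
\end{equation}
Let $p$ range over a compact set at distance at least $\delta_1\in(0,\frac14)$ from $\Sigma_\ell$. For $m\geq1$, let $p_1$ be the zero of the $m$-th denominator in (\ref{Aexp}) that is nearest to $p$. This denominator is at least $c|p-p_1|$ in modulus, with $c$ independent of $m$. If $|p-p_1|\geq\delta_1$, it is bounded below. Otherwise $p_1\notin\Sigma_\ell$, so $C_{n,m}$ vanishes at $p_1$ by Lemma \ref{zeros}. Cauchy's inequality then bounds $\|C_{n,m}\|/|p-p_1|$ by the right-hand side of (\ref{Cbound}), with a larger constant. So every term of (\ref{Aexp}) obeys a bound of the form (\ref{Cbound}). This proves (i) for $A_+$, and hence for $A_-$.

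\smallskip
\noindent
\emph{(ii)} We first show that the pole of the counterterm is a scalar. By Proposition \ref{res}, $\mathbf I_v-2\pi c_v\,\mathrm{Id}$ is holomorphic at $g_0$ for each resonant word $v$. Hence so is
\[
\sum_mC_{k,m}x^m-2\pi\sum_vc_vW_v(x)\,\mathrm{Id}.
\]
For $m\geq1$, take the vacuum expectation of the coefficient of $x^m$ along $p=(1-mg)/2$. By Lemma \ref{zeros}, $C_{k,m}$ does not contribute. So the coefficient of $x^m$ in $\sum_vc_vW_v$ has no pole, and we can write
\[
\sum_vc_v(g)W_v(x)=\frac b{2\pi(g-g_0)}+R(x;g).
\]
Here $b$ is a constant, and $R$ is a polynomial in $x$ of degree at most $k$ which is holomorphic at $g_0$.

\smallskip

Extend $W_w$ to neutral words in $\{+,-,o\}$ by giving the factor $R(xq^{-2S_{i-1}};g)$ to a letter $o$ in position $i$. Let $n(w)$ be the number of letters $+$ plus $k$ times the number of letters $o$. We claim that
\begin{equation}\label{renA}
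\sum_ws^{n(w)}\,W_w(x)\,I^\ren_w(g;N_w)=e^{-b\,s^k/(g-g_0)}\sum_{n,m}s^nx^m\,C_{n,m}.
\end{equation}
Indeed, expand $I_w^\ren$ and collect the terms with the same contracted word. The letter $o$ then carries the weight $s^k(R-\sum_vc_vW_v)$, which is the constant $-bs^k/(2\pi(g-g_0))$. Inserting $\mu$ letters $o$ in all possible ways multiplies an ordered integral by $(2\pi)^\mu/\mu!$. This gives (\ref{renA}).

\smallskip

Let $\hat C_{n,m}$ be the coefficient of $s^nx^m$ in (\ref{renA}). By the left-hand side, it is holomorphic at $g_0$. By the right-hand side, it vanishes on the lines of Lemma \ref{zeros}. At $g_0$ one has $\ka_w=n(w)/k$, so (\ref{resbound}) gives
\[
\|\hat C_{n,m}\|\leq C_\ep^{n+1}/\Gamma\big(1+(1-\ep)n/k\big).
\]
The argument of (i) now applies to $\hat C_{n,m}$, and proves (ii) for $A_\pm$.

\smallskip

In (\ref{wronsk}), both products acquire the same factor $\exp\big(b(q_j^k+q_j^{-k})s^k/(g-g_0)\big)$. Let $b_j$ be the value of $b(q_j^k+q_j^{-k})$ at $g_0$. What is left of this factor in the limit has the form $e^{cs^k}$. This proves (ii) for $T_j$ when $p$ avoids the discrete set $\Sigma_\ell\cup(-\Sigma_\ell)\cup\frac12\Z$. The coefficients of $T_j$ are entire in $p$, so Cauchy's formula extends the result to all $p$.

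\smallskip

Finally, the coefficients of all these series are commuting matrices on $\cf_p^{(\ell)}$. In a basis where they are all triangular, the eigenvalues are matrix elements.
\end{proof}

Unitarity gives a further bound, which is uniform over all levels. It includes the values $s>0$, which correspond to the anisotropic Kondo model.

\begin{corollary}
Let $g\in(0,1)$ be non-resonant and let $p\in\R$. For $|\arg s|\leq\pi(1-g)$, $T_{1/2}(s)$ is a bounded operator on $\cf_p$, and
\[
\|T_{1/2}(s)\|\leq2\exp\big(C\re s^{1/(2-2g)}\big).
\]
\end{corollary}

\begin{proof}
One has
\[
T_{1/2}(s)=e^{2\pi\ii p}\sum_n(qs)^nX^{(+-)^n}+e^{-2\pi\ii p}\sum_n(qs)^nX^{(-+)^n}.
\]
Apply Theorem \ref{unit} with $\mathcal K=\C^2$ and $E_+=E_-^*=|s|^{1/2}\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. If $\arg s=\pi(1-g)$, the two sums are the diagonal entries of $U$. If $\arg s=-\pi(1-g)$, they are the diagonal entries of $U^*$, by (\ref{rev}). So $\|T_{1/2}\|\leq2$ on these two rays.

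In the variable $s^{1/(2-2g)}$, the sector becomes a half-plane. By Corollary \ref{conv}, the matrix elements between vectors of $\cf_{\rm fin}$ have exponential type at most $C$ there, with $C$ independent of the vectors. The Phragm\'en--Lindel\"of theorem concludes the proof.
\end{proof}

\subsection{The case of a general affine Lie algebra}
In the higher-rank theories \cite{BHK,FF}, the charges $e_a$ are the finite parts of the simple roots of an affine Lie algebra. We normalize them so that the longest has length $1$. The $E_a$ are finite matrices proportional to $\lambda$.

\begin{corollary}\label{affine}
For every affine Lie algebra, twisted or not, and every $g\in(0,1)$, the matrix elements of the monodromy between vectors of fixed charge and finite level are entire functions of $\lambda$, of order at most $1/(1-g)$. At resonant values, this holds after adding the counterterm (\ref{counter}).
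\end{corollary}

\begin{proof}
By Corollary \ref{conv} and Section \ref{subsec:res}, it suffices to check that resonant words are neutral. Let $a$ be a letter of $v$ with the shortest charge. The squared lengths of the charges lie in $\{1,\frac12,\frac14\}$ or in $\{1,\frac13\}$, and $2e_{a'}\cdot e_{a''}\in|e_{a'}|^2\,\Z$ for all letters $a',a''$. Hence $|e_v|^2\in|e_a|^2\,\Z$. If $e_v\neq0$, then (\ref{omega}) gives $\om_v\geq\ka_v-\ka_a>0$.
\end{proof}

\subsection{Open problem: large values of the spectral parameter}
The order $1/(2-2g)$ in Theorem \ref{blz} is the one predicted in \cite{BLZ1,BLZ2}. These papers also predict a full asymptotic expansion as $s\to\infty$, in terms of the integrals of motion. Our estimates are upper bounds, and they do not give this expansion. Two more technical cases also remain outside our results. We have not treated resonances of non-neutral words, which do not occur in this section but can occur for general charges. We have proved unitarity only at non-resonant values of $g$.

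\end{document}
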